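# Large Deviations for Obstacle Problems of Quasilinear Stochastic PDEs: A Proof by One Energy Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the large deviation principle of Matoussi, Sabbagh and Zhang for quasilinear stochastic PDEs with an obstacle. Their method has two conditions: the controlled equation must be close to the skeleton equation, and the skeleton must be continuous for the weak topology on the controls. We show, for arbitrary Brownian functionals, that the first condition implies the second by the Cameron–Martin formula. The theorem then follows from one energy inequality, in which the reflection enters only through its sign.

## 1. Introduction

We study the small noise limit of the following obstacle problem on $[0,T]\times\mathbb R^d$:

$$
\begin{aligned}
&dU^\varepsilon+\Big[\tfrac12\Delta U^\varepsilon+\operatorname{div}g(t,x,U^\varepsilon,\nabla U^\varepsilon)+f(t,x,U^\varepsilon,\nabla U^\varepsilon)\Big]dt\\
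&\qquad\qquad+\sqrt\varepsilon\sum_{j\ge1}h_j(t,x,U^\varepsilon,\nabla U^\varepsilon)\,dB^j_t=-R^\varepsilon(dt,dx),\\
&U^\varepsilon\ge L,\qquad U^\varepsilon(T,\cdot)=\Phi .
\end{aligned}
\tag{1.1}
$$

The $B^j$ are independent Brownian motions and the stochastic integrals are backward. The positive measure $R^\varepsilon$ is one of the unknowns and is carried by the set where $U^\varepsilon$ touches the barrier $L$. Well-posedness is due to Matoussi and Stoica [8] for finitely many Brownian motions, and to Denis, Matoussi and Zhang [4] in general.

Matoussi, Sabbagh and Zhang [7] proved a large deviation principle (LDP) for $U^\varepsilon$ in the energy space. The rate function is expressed through the skeleton $u^k$, which solves (1.1) with $k^j_t\,dt$ in place of $\sqrt\varepsilon\,dB^j_t$. Starting from the criterion of Budhiraja, Dupuis and Maroulas [2, 3], they reduce the LDP to two statements about bounded sets of controls $k$:

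1. The solution driven by $\sqrt\varepsilon B+\int_0^\cdot k_s\,ds$ is close to $u^k$ in probability as $\varepsilon\to0$, uniformly in $k$.
2. The map $k\mapsto u^k$ is continuous from the weak topology to the energy norm.

Most of [7] is spent on the second statement. Its proof uses penalized equations, their representation by backward SDEs, uniform second and fourth moment estimates, and a fractional Sobolev compactness argument. In later work on related reflected equations, the same step is carried out by penalization [1] or, under additional structural hypotheses, by Lewy–Stampacchia inequalities [10]. The two statements are also verified separately in recent work without reflection, such as [11].

We show that the second statement is a consequence of the first (Theorem 3.2). For fixed $\varepsilon>0$, the law of any measurable function of $\sqrt\varepsilon B+\int_0^\cdot k_s\,ds$ is weakly continuous in $k$ on bounded sets. By the first statement, the laws of the solutions converge uniformly in $k$ to the Dirac mass at $u^k$. A uniform limit of continuous maps is continuous, so the second statement follows. This replaces the whole continuity analysis of the skeleton equation.

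The closest general result is due to Salins [9, Section 2]. From the first statement alone he obtains uniform bounds of Freidlin–Wentzell type, but compactness of the level sets remains a separate property, which he checks in his application by analysing the skeleton. Our argument also has a counterpart in statistics, where uniformly consistent estimators and tests force continuity in a weak topology. See Le Cam and Schwartz [6] and, for signals in Gaussian white noise, Ermakov [5]. To our knowledge it has not been used to remove the continuity condition from the large deviation criterion.

Besides standard stochastic calculus, we use two inputs, both also used in [7]: the well-posedness theorem and Itô formula of [4], and the criterion of [2, 3]. No result of [7] is assumed.

Section 2 describes the setting and derives the energy inequality. Section 3 proves the criterion with one condition. Section 4 constructs the skeleton, and Section 5 proves the LDP.

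## 2. The framework

### 2.1. Obstacle problems

Let $H=L^2(\mathbb R^d)$, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $V=H^1(\mathbb R^d)$, with $\|u\|^2=|u|^2+|\nabla u|^2$, and write $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$. Put

$$
\|u\|_{H_t}^2=\sup_{s\le t}|u_s|^2+\int_0^t\|u_s\|^2ds,\qquad t\le T.
$$

The energy space is the separable Banach space $H_T=C([0,T];H)\cap L^2([0,T];V)$ with norm $\|\cdot\|_{H_T}$.

**Assumption 2.1.**

(i) The functions $f$, $g$ and $h=(h_j)$ are measurable on $[0,T]\times\mathbb R^d\times\mathbb R\times\mathbb R^d$, with values in $\mathbb R$, $\mathbb R^d$ and $\ell^2$. Both $f(\cdot,\cdot,0,0)$ and $g(\cdot,\cdot,0,0)$ are square integrable.

(ii) There are constants $c,\alpha,\beta\ge0$ such that

$$
\begin{aligned}
|f(t,x,y,z)-f(t,x,y',z')|&\le c|y-y'|+c|z-z'|,\\
|g(t,x,y,z)-g(t,x,y',z')|&\le c|y-y'|+\alpha|z-z'|,\\
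\|h(t,x,y,z)-h(t,x,y',z')\|_{\ell^2}&\le c|y-y'|+\beta|z-z'|.
\end{aligned}
$$

(iii) $\|h(t,x,y,z)\|_{\ell^2}\le\bar h(x)$ for some $\bar h\in H$.

(iv) $2\alpha+\beta^2<1$.

(v) $\partial_tL$ and $\nabla L$ are bounded and square integrable on $[0,T]\times\mathbb R^d$. The datum $\Phi$ belongs to $H$, and $\Phi\ge L(T,\cdot)$.

These are the hypotheses of [7], except that we need no condition on $\Delta L$ and no boundedness of $f(\cdot,\cdot,0,0)$, $g(\cdot,\cdot,0,0)$ or $\bar h$.

It is convenient to reverse time. Replace $t$ by $T-t$ in the solution, the coefficients, the barrier and the controls, and replace $B_t$ by $B_T-B_{T-t}$. Backward integrals become Itô integrals and $\Phi$ becomes an initial value. Time reversal is an isometry of $H_T$ and of $L^2([0,T];\ell^2)$, so the backward and forward forms of the LDP are equivalent. From now on time runs forward, and we keep the same letters.

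For $u\in V$ and $a\in\ell^2$, set

$$
A_t(u)=\tfrac12\Delta u+\operatorname{div}g(t,\cdot,u,\nabla u)+f(t,\cdot,u,\nabla u),\qquad
\sigma_t(u)a=\sum_j h_j(t,\cdot,u,\nabla u)a_j .
$$

Then $A_t(u)\in V^*$, and $\sigma_t(u):\ell^2\to H$ is a Hilbert–Schmidt operator with

$$
\|\sigma_t(u)\|_{HS}\le|\bar h|,\qquad \|\sigma_t(u)-\sigma_t(v)\|_{HS}\le(c+\beta)\|u-v\|.
\tag{2.1}
$$

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions and carry $B=(B^j)$. For $\varepsilon\in[0,1]$ and a predictable $F\in L^2(\Omega\times[0,T];H)$, consider

$$
du_t=[A_t(u_t)+F_t]\,dt+\sqrt\varepsilon\,\sigma_t(u_t)\,dB_t+\nu(dt,\cdot),\qquad u\ge L,\qquad u_0=\Phi .
\tag{2.2}
$$

Problem (1.1) is the case $F=0$.

**Definition 2.1.** A solution of (2.2) is a pair $(u,\nu)$ with the following properties.

1. The process $u$ is predictable, has paths in $H_T$, and satisfies $\mathbb E\|u\|_{H_T}^2<\infty$ and $u\ge L$ a.e.
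2. The random measure $\nu$ on $[0,T)\times\mathbb R^d$ is almost surely regular.
3. Almost surely, for all $t\le T$ and $\varphi\in C_c^\infty([0,\infty))\otimes C_c^\infty(\mathbb R^d)$,
$$
\begin{aligned}
(u_t,\varphi_t)={}&(\Phi,\varphi_0)+\int_0^t\big[(u_s,\partial_s\varphi_s)+\langle A_s(u_s)+F_s,\varphi_s\rangle\big]ds\\
&+\sqrt\varepsilon\int_0^t(\varphi_s,\sigma_s(u_s)\,dB_s)+\int_0^t\!\!\int_{\mathbb R^d}\varphi\,d\nu .
\end{aligned}
$$
4. Almost surely, $u$ has a quasi-continuous version $\tilde u$, and $\int(\tilde u-L)\,d\nu=0$.

Regularity and quasi-continuity refer to the parabolic capacity, as in [4, Section 3]. We only need to know that regular measures are positive and do not charge polar sets, and that $\tilde u\ge L$ outside a polar set.

**Theorem 2.1** (Denis, Matoussi and Zhang [4]). *Under Assumption 2.1, problem (2.2) has a unique solution. Let $(u,\nu)$ and $(v,\nu')$ be the solutions for the data $(\varepsilon,F)$ and $(0,F')$, and let $w=u-v$. Then, almost surely, for all $t\le T$,*

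$$
\begin{aligned}
|w_t|^2={}&2\int_0^t\langle A_s(u_s)-A_s(v_s)+F_s-F'_s,\,w_s\rangle\,ds+2\sqrt\varepsilon\int_0^t(w_s,\sigma_s(u_s)\,dB_s)\\
&+\varepsilon\int_0^t\|\sigma_s(u_s)\|_{HS}^2\,ds+2\int_0^t\!\!\int_{\mathbb R^d}(\tilde u-\tilde v)\,d(\nu-\nu').
\end{aligned}
\tag{2.3}
$$

The first assertion is [4, Theorem 4]. The second is the Itô formula for the difference of two solutions in [4, Section 5], with the coefficients evaluated along $u$ and $v$.

The barrier in [4] must be quasi-continuous and lie below the solution of a linear equation with square integrable data. This holds here. By (v), $L$ is Lipschitz and $L_t\le\Phi+\int_0^t|\partial_sL|\,ds$ pointwise, so $L^+\in H^1((0,T)\times\mathbb R^d)$. Moreover $\partial_tL^+=\frac12\Delta L^++f'+\operatorname{div}g'$, with $f'=\partial_tL^+$ and $g'=-\frac12\nabla L^+$.

### 2.2. The energy inequality

Put $\kappa=(1-2\alpha)/4>0$. By (ii), (2.1) and Young's inequality, there is a constant $C_0=C_0(c,\alpha,\beta)$ for which the next two bounds hold. For $u,v\in V$ and $w=u-v$,

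$$
2\langle A_t(u)-A_t(v),w\rangle\le-4\kappa|\nabla w|^2+4c|w||\nabla w|+2c|w|^2\le-2\kappa\|w\|^2+C_0|w|^2 .
\tag{2.4}
$$

For $z,z'\in V$, $a\in\ell^2$ and any $w\in H$,

$$
2\big(w,[\sigma_t(z)-\sigma_t(z')]a\big)\le\kappa\|z-z'\|^2+C_0\|a\|_{\ell^2}^2|w|^2 .
\tag{2.5}
$$

**Lemma 2.1.** *In the setting of Theorem 2.1, almost surely, for all $t\le T$,*

$$
\begin{aligned}
|w_t|^2+2\kappa\int_0^t\|w_s\|^2ds\le{}&C_0\int_0^t|w_s|^2ds+\varepsilon T|\bar h|^2\\
&+2\int_0^t(w_s,F_s-F'_s)\,ds+2\sqrt\varepsilon\int_0^t(w_s,\sigma_s(u_s)\,dB_s).
\end{aligned}
\tag{2.6}
$$

**Proof.** We have $\tilde u=L\le\tilde v$ $\nu$-a.e. and $\tilde v=L\le\tilde u$ $\nu'$-a.e. Hence the last term of (2.3) is nonpositive. Now apply (2.4) and (2.1). ∎

## 3. A single sufficient condition for the LDP

Let $(\mathcal E,\rho)$ be a Polish space.

**Definition 3.1.** A *rate function* is a map $I:\mathcal E\to[0,\infty]$ whose sublevel sets $\{I\le M\}$, $M<\infty$, are compact. Random elements $X^\varepsilon$ of $\mathcal E$ satisfy the *LDP* with rate function $I$ if, for all open sets $O$ and closed sets $D$,

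$$
\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(X^\varepsilon\in O)\ge-\inf_O I,\qquad
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(X^\varepsilon\in D)\le-\inf_D I .
$$

### 3.1. The Budhiraja–Dupuis criterion

Let $K=L^2([0,T];\ell^2)$ and $S_N=\{k\in K:\|k\|_K^2\le N\}$. The ball $S_N$ always carries the weak topology, for which it is compact and metrizable. Let $\tilde S_N$ be the set of predictable $\ell^2$-valued processes that belong to $S_N$ almost surely.

Let $\mathbb W=C([0,T];\mathbb R^\infty)$, with the Polish topology of uniform convergence of each coordinate. Define $J:K\to\mathbb W$ by $Jk=\int_0^\cdot k_s\,ds$. This map is injective. It is continuous on $S_N$, because weak convergence gives pointwise convergence of each coordinate of $Jk$, and these coordinates are uniformly $\frac12$-Hölder.

Given Borel maps $\Gamma^\varepsilon:\mathbb W\to\mathcal E$ for $0<\varepsilon\le1$, write

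$$
Y^{\varepsilon,k}=\Gamma^\varepsilon\big(B+\varepsilon^{-1/2}Jk\big).
$$

**Theorem 3.1** ([2, Theorem 4.4], [3, Theorem 6]). *Suppose that $\Gamma^0:\mathbb W\to\mathcal E$ is Borel and that $\gamma=\Gamma^0\circ J$ has the following properties for every $N<\infty$.*

*(a) If $k^\varepsilon\in\tilde S_N$ converges in law in $S_N$ to $k$ as $\varepsilon\to0$, then $Y^{\varepsilon,k^\varepsilon}$ converges in law to $\gamma(k)$.*

*(b) The set $\gamma(S_N)$ is compact.*

*Then $\Gamma^\varepsilon(B)$ satisfies the LDP with rate function*

$$
I(x)=\inf\big\{\tfrac12\|k\|_K^2:\ k\in K,\ \gamma(k)=x\big\},\qquad\inf\emptyset=\infty .
\tag{3.1}
$$

### 3.2. Continuity of the skeleton is automatic

We start with an elementary property of Gaussian shifts.

**Lemma 3.1.** *For every bounded Borel function $\xi:\mathbb W\to\mathbb R$ and every $N<\infty$, the map $k\mapsto\mathbb E\,\xi(B+Jk)$ is continuous on $S_N$.*

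**Proof.** If $\xi$ is continuous, this follows from the continuity of $J$ and dominated convergence. In general, choose bounded continuous functions $\xi_n$ with $\xi_n(B)\to\xi(B)$ in $L^2(\mathbb P)$. By the Cameron–Martin formula, the law of $B+Jk$ has a density with respect to that of $B$, and this density has second moment $e^{\|k\|_K^2}$. The Cauchy–Schwarz inequality gives

$$
\sup_{k\in S_N}\big|\mathbb E\,(\xi-\xi_n)(B+Jk)\big|\le e^{N/2}\,\|\xi(B)-\xi_n(B)\|_{L^2(\mathbb P)}\longrightarrow0 .
$$

The map is therefore a uniform limit of continuous maps. ∎

**Theorem 3.2.** *Let $\gamma:K\to\mathcal E$ be a map. Suppose that, for every $N<\infty$, $\gamma(k)$ is a random variable for each $k\in\tilde S_N$, and*

$$
\lim_{\varepsilon\to0}\ \sup_{k\in\tilde S_N}\mathbb E\big[\rho(Y^{\varepsilon,k},\gamma(k))\wedge1\big]=0 .
\tag{3.2}
$$

*Then $\gamma$ is continuous on every $S_N$, and $\Gamma^\varepsilon(B)$ satisfies the LDP with rate function (3.1).*

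**Proof.** Let $G:\mathcal E\to\mathbb R$ satisfy $|G(x)-G(y)|\le\rho(x,y)\wedge1$. By (3.2),

$$
\lim_{\varepsilon\to0}\ \sup_{k\in\tilde S_N}\big|\mathbb E\,G(Y^{\varepsilon,k})-\mathbb E\,G(\gamma(k))\big|=0 .
\tag{3.3}
$$

First restrict (3.3) to deterministic controls. For fixed $\varepsilon$, the function $k\mapsto\mathbb E\,G(Y^{\varepsilon,k})$ is continuous on $S_N$, by Lemma 3.1 applied to $\xi=G\circ\Gamma^\varepsilon$ on $S_{N/\varepsilon}$. Its uniform limit $G\circ\gamma$ is therefore continuous on $S_N$. Taking $G=\rho(\cdot,\gamma(l))\wedge1$ shows that $\gamma$ is continuous at each point $l$ of $S_N$.

We can now apply Theorem 3.1. Set $\Gamma^0(Jk)=\gamma(k)$, and let $\Gamma^0$ be constant outside $J(K)$. This map is continuous on each of the compact sets $J(S_N)$, so it is Borel. Condition (b) holds because $\gamma$ is continuous and $S_N$ is compact.

For (a), let $k^\varepsilon\to k$ in law in $S_N$. Continuity gives $\mathbb E\,G(\gamma(k^\varepsilon))\to\mathbb E\,G(\gamma(k))$, and then (3.3) gives $\mathbb E\,G(Y^{\varepsilon,k^\varepsilon})\to\mathbb E\,G(\gamma(k))$. Every bounded Lipschitz function is a multiple of such a $G$, so (a) follows. ∎

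**Remark 3.1.** Hypothesis (3.2) is equivalent to condition (i) of [7, Theorem 3.2], and it is the hypothesis used in [9]. The continuity of $\gamma$ is condition (ii) of that theorem, which is thus redundant. Once continuity is known, the passage to (a) and (b) is the same as in [7].

## 4. Skeleton equations

The skeleton equation with control $k$ is

$$
dv_t=[A_t(v_t)+\sigma_t(v_t)k_t]\,dt+\nu(dt,\cdot),\qquad v\ge L,\qquad v_0=\Phi .
\tag{4.1}
$$

It is understood as (2.2) with $\varepsilon=0$ and $F=\sigma(v)k$. In view of Theorem 3.2, we only have to show that it is well posed. This needs a short argument, since $k$ may be unbounded in time. For $k\in\tilde S_N$, put

$$
\lambda_t=C_0\big(1+\|k_t\|_{\ell^2}^2\big),\qquad \Lambda_t=\int_0^t\lambda_s\,ds\le C_0(T+N).
$$

**Proposition 4.1.** *For every $k\in\tilde S_N$, equation (4.1) has a unique solution. If $k$ is deterministic, so is the solution, and we denote it by $u^k$. In general, the solution equals $u^{k(\omega)}$ for almost every $\omega$.*

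**Proof.** Let $\mathcal X$ be the Hilbert space of predictable $V$-valued processes with

$$
\|z\|_{\mathcal X}^2=\mathbb E\int_0^Te^{-\Lambda_s}\|z_s\|^2ds<\infty .
$$

For $z\in\mathcal X$, (2.1) gives $\int_0^T|\sigma_s(z_s)k_s|^2ds\le N|\bar h|^2$. So (2.2) with $\varepsilon=0$ and $F=\sigma(z)k$ has a solution $\Psi z\in\mathcal X$. The solutions of (4.1) are exactly the fixed points of $\Psi$.

Let $w=\Psi z-\Psi z'$. By (2.6) and (2.5),

$$
|w_t|^2\le y_t:=\int_0^t\big(\lambda_s|w_s|^2+\kappa\|z_s-z'_s\|^2-2\kappa\|w_s\|^2\big)\,ds .
$$

Hence, for almost every $t$,

$$
\frac{d}{dt}\big(e^{-\Lambda_t}y_t\big)\le\kappa e^{-\Lambda_t}\big(\|z_t-z'_t\|^2-2\|w_t\|^2\big).
$$

Integrate over $[0,T]$, use $y_0=0\le y_T$, and take expectations. We obtain $\|w\|_{\mathcal X}^2\le\frac12\|z-z'\|_{\mathcal X}^2$, so $\Psi$ has a unique fixed point.

When $\varepsilon=0$, Definition 2.1 involves no stochastic integral. Thus, for almost every $\omega$, the pair $(v(\omega),\nu(\omega))$ is a deterministic solution of (4.1) with control $k(\omega)$. The last two assertions follow from this and uniqueness. ∎

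## 5. Large deviations

We now prove the main theorem of [7].

**Theorem 5.1.** *Under Assumption 2.1, the solutions $U^\varepsilon$ satisfy the LDP on $H_T$ as $\varepsilon\to0$, with rate function*

$$
I(u)=\inf\Big\{\frac12\int_0^T\|k_s\|_{\ell^2}^2\,ds:\ k\in K,\ u^k=u\Big\},\qquad\inf\emptyset=\infty .
$$

**Proof.** We verify (3.2) with $\gamma(k)=u^k$. The estimate is a stopped form of the one in [7, Section 5].

*Step 1: the solution map.* Solve (2.2) with $F=0$ on $\mathbb W$, equipped with Wiener measure and the augmented canonical filtration. Let $\Gamma^\varepsilon:\mathbb W\to H_T$ be a Borel version of the solution.

Suppose that $\tilde B$ is a sequence of independent Brownian motions on any filtered space satisfying the usual conditions. Composing the canonical solution pair with $\tilde B$ gives a solution driven by $\tilde B$. Indeed, composition preserves predictability, moments and almost sure properties. It also commutes with stochastic integration, first for step integrands and then in general by the Itô isometry. In particular, uniqueness gives $U^\varepsilon=\Gamma^\varepsilon(B)$.

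*Step 2: comparison with the skeleton.* Fix $k\in\tilde S_N$ and $\varepsilon\in(0,1]$, and put

$$
\tilde B=B+\varepsilon^{-1/2}Jk,\qquad u=\Gamma^\varepsilon(\tilde B)=Y^{\varepsilon,k},\qquad v=u^k,\qquad w=u-v .
$$

By Proposition 4.1, $v$ is a random variable. Since $\|k\|_K^2\le N$, Girsanov's theorem gives a probability $\mathbb Q$, equivalent to $\mathbb P$, under which $\tilde B$ is a sequence of independent Brownian motions.

Under $\mathbb Q$, with driving noise $\tilde B$, the process $u$ solves (2.2) for the data $(\varepsilon,0)$, by Step 1. The process $v$ solves it for the data $(0,\sigma(v)k)$, by Proposition 4.1 applied under $\mathbb Q$. So Lemma 2.1 applies under $\mathbb Q$. The last line of (2.6) is twice

$$
-\int_0^t(w_s,\sigma_s(v_s)k_s)\,ds+\sqrt\varepsilon\int_0^t(w_s,\sigma_s(u_s)\,d\tilde B_s)
=\int_0^t\big(w_s,[\sigma_s(u_s)-\sigma_s(v_s)]k_s\big)\,ds+\sqrt\varepsilon\,M_t ,
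$$

where $M_t=\int_0^t(w_s,\sigma_s(u_s)\,dB_s)$ is a continuous local martingale under $\mathbb P$. By (2.5), almost surely under either measure and for all $t\le T$,

$$
|w_t|^2+\kappa\int_0^t\|w_s\|^2ds\le\int_0^t\lambda_s|w_s|^2ds+2\sqrt\varepsilon\,M_t+\varepsilon T|\bar h|^2 .
\tag{5.1}
$$

*Step 3: conclusion.* We work under $\mathbb P$ again. Let $\tau=T\wedge\inf\{t:|w_t|\ge1\}$. Gronwall's lemma, applied to (5.1) on $[0,\tau]$, gives

$$
\|w\|_{H_\tau}^2\le(1+\kappa^{-1})\,e^{C_0(T+N)}\Big(2\sqrt\varepsilon\,\sup_{t\le\tau}|M_t|+\varepsilon T|\bar h|^2\Big).
$$

By (2.1), the quadratic variation of $M$ up to time $\tau$ is at most $T|\bar h|^2$. Doob's inequality then gives $\mathbb E\sup_{t\le\tau}|M_t|\le2\sqrt T\,|\bar h|$.

Finally, $\|w\|_{H_T}\wedge1\le\|w\|_{H_\tau}$, because $|w_\tau|=1$ whenever $\tau<T$. Therefore

$$
\mathbb E\big[\|Y^{\varepsilon,k}-u^k\|_{H_T}\wedge1\big]\le\big(\mathbb E\|w\|_{H_\tau}^2\big)^{1/2}\le C_N\,\varepsilon^{1/4},
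$$

where $C_N$ depends neither on $k\in\tilde S_N$ nor on $\varepsilon\in(0,1]$. This proves (3.2), and Theorem 3.2 gives the LDP, including the compactness of the sublevel sets of $I$. ∎
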